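\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm, amssymb, amsmath, esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rmm}{\R^{m\times m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pcap}{\operatorname{cap}_p}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title[Existence of the Green function for elliptic systems]{A short proof of the existence of the Green function for elliptic systems outside a set of zero capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giunti and Otto proved that an elliptic system $-\nabla\cdot a\nabla$ in $\Rd$, $d>2$, with bounded and coercive coefficients has a Green function at every pole outside a set of zero $p$-capacity, for some $p>2$. We give a short proof of their theorem. The gradients of all $a$-harmonic functions are dominated pointwise by one function, and the exceptional poles are the points where this function concentrates. At every other pole the averaged Green functions form a Cauchy family, so that they converge strongly and with a rate.
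\end{abstract}

\maketitle

This note gives a new proof of the main theorem of Giunti and Otto \cite{GO} on the Green function of a system $-\nabla\cdot a\nabla$ of $m\geq1$ equations in $\Rd$, $d>2$. The coefficient field $a:\Rd\to\mathcal L(\R^{m\times d};\R^{m\times d})$ is measurable and, for some $\lambda>0$, satisfies
\begin{equation}\label{a.assumptions}
\begin{aligned}
\int\nabla\zeta\cdot a\nabla\zeta&\geq\lambda\int|\nabla\zeta|^2 &&\text{for all }\zeta\in C_0^\infty(\Rd;\R^m),\\
|a(x)\xi|&\leq|\xi| &&\text{for all }x\in\Rd,\ \xi\in\R^{m\times d}.
\end{aligned}
\end{equation}

\medskip

Solutions of such systems can be unbounded, by De Giorgi's example \cite{DeGiorgi}, and a Green function $G(\cdot,y)$ need not exist for every pole $y$. Conlon, Giunti and Otto \cite{CGO} constructed it for almost every $y$. In \cite{GO} the exceptional set $\Sigma$ is shown to have zero $p$-capacity for some $p=p(d,\lambda)>2$.

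\medskip

The proof in \cite{GO}, the only one we know of, starts from the $L^2$-estimates of \cite{CGO} for $\nabla_xG$ and $\nabla_x\nabla_yG$. Gehring's estimate improves their integrability in $y$, so that suitable norms of $G(\cdot,y)$ become Sobolev functions of $y$. A capacitary inequality for the maximal function is then applied on each dyadic annulus, once for $G$ and once for $\nabla_xG$. This bounds the averages of $G$ in the pole, and weak compactness gives limits along subsequences. The limits are identified with the help of the capacitary Lebesgue point theorem and a countable dense family of test functions.

\medskip

The proof below uses neither the mixed derivatives $\nabla_x\nabla_yG$ nor the quantitative estimates of \cite{CGO}. It also dispenses with the fine properties of Sobolev functions and with weak compactness. We add up the moduli of the gradients of an orthonormal basis of $a$-harmonic functions. This produces a function $g$, locally integrable to a power larger than $2$, which dominates the gradient of \emph{every} $a$-harmonic function. The set $\Sigma$ is defined explicitly in terms of $g$, and Vitali's covering lemma bounds its capacity. For $y\notin\Sigma$, one duality estimate shows that the averages of $G$ are Cauchy in a weighted energy norm, and all the remaining assertions follow from this.

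\medskip

Several ingredients are borrowed. Iterating the inequalities of Caccioppoli and Poincar\'e on a subspace of finite codimension is the device of Bebendorf and Hackbusch \cite{BH}. See also \cite{BL}, the related dimension counting in \cite{CM}, and \cite{HMP} for much finer rates than we need. A compactness statement of the same kind, which amounts to the Hilbert--Schmidt property of the restriction map on $a$-harmonic functions, is \cite[Lemma 4]{BGO}; it underlies \cite{CGO}. Averaged Green functions go back at least to \cite{GW}, and Hofmann and Kim \cite{HK} estimate them by duality for systems whose solutions obey H\"older estimates. The covering argument is classical, cf.\ \cite[Section 2.4.3]{EG}. From \cite{GO} we keep the idea of using higher integrability in the pole, and of giving up part of it in exchange for a weighted estimate near the pole. Our contribution is the pointwise majorant $g$ and its use to prove convergence directly.

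\bigskip

{\bf Notation and previous results.} Like \cite{CGO,GO}, we take $a(x)$ to be symmetric. The symbol $\lesssim$ hides a constant depending only on $d$, $\lambda$ and $m$. We write $B_r(y)=\{|x-y|<r\}$. Cubes have sides parallel to the axes, and $nQ$ is the concentric dilate of the cube $Q$ by the factor $n$. A function $u$ is \emph{$a$-harmonic} in a ball or cube $D$ if $u\in H^1(D;\R^m)$ and $-\nabla\cdot a\nabla u=0$ in $D$. All equations are meant in the sense of distributions.

For $1<p<d$, $\pcap$ denotes the $p$-capacity of \cite[Section 4.7]{EG}. We only use that it is monotone and countably subadditive, and that $\pcap(B_r(y))\leq C(d,p)\,r^{d-p}$.

Let $2^*=\frac{2d}{d-2}$. For an open set $D$, the space $Y^{1,2}(D)$ consists of the functions with finite norm $\|v\|_{L^{2^*}(D)}+\|\nabla v\|_{L^2(D)}$. The space $Y:=Y^{1,2}(\Rd)$ is the completion of $C_0^\infty(\Rd)$ for the norm $\|\nabla v\|_{L^2}$, so the Lax--Milgram theorem applies in $Y$. We recall Sobolev's inequality in an exterior domain $D=\{|x-y|>R\}$:
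\begin{equation}\label{Sobolev}
\|v\|_{L^{2^*}(D)}\lesssim\|\nabla v\|_{L^2(D)}\qquad\text{for }v\in Y^{1,2}(D).
\end{equation}

\smallskip

The theorem refers to the Green function $G\in W^{1,1}_{loc}(\Rd\times\Rd;\Rmm)$ of \cite[Section 2 and Theorem 1]{CGO}. Two qualitative properties suffice to identify it. First, for almost every $y$, the field $G(\cdot,y)$ lies in $Y^{1,2}(\{|x-y|>1\})$ and solves
\begin{equation}\label{equation.Green}
-\nabla\cdot a\nabla G(\cdot,y)=\delta(\cdot-y)\qquad\text{in }\Rd.
\end{equation}
Second, there is $0<\beta<\frac d2$ such that for every ball $B$
\begin{equation}\label{G.finite}
\int_B\int\min\{|x-y|^{2\beta},1\}\,|\nabla_xG(x,y)|^2\dd x\dd y<+\infty.
\end{equation}

\section{Main result}

\begin{theorem}\label{t.main}
Let $d>2$, let the symmetric field $a$ satisfy \eqref{a.assumptions}, and let $G$ be its Green function. There are exponents $p>2$, $q>1$ and $\alpha<\frac d2$, depending only on $d$ and $\lambda$, and a Borel set $\Sigma=\Sigma(a)\subset\Rd$ for which the following holds.
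\begin{itemize}
\item[(a)] $\pcap(\Sigma)=0$.

\smallskip

\item[(b)] For each $y\notin\Sigma$ there is a field $G^*(\cdot,y)$ such that, for every $R>0$,
\[
\fint_{B_r(y)}G(\cdot,z)\dd z\longrightarrow G^*(\cdot,y)\qquad\text{as }r\downarrow0,
\]
strongly in $W^{1,q}(B_R(y);\Rmm)\cap Y^{1,2}(\{|x-y|>R\};\Rmm)$.

\smallskip

\item[(c)] For each $y\notin\Sigma$, the field $G^*(\cdot,y)$ is a solution of \eqref{equation.Green}, and
\[
\int\min\{|x-y|^{2\alpha},1\}\,|\nabla_xG^*(x,y)|^2\dd x<+\infty.
\]
\end{itemize}
\end{theorem}

This is \cite[Theorem 1]{GO}, with strong instead of weak convergence in (b). The proof also yields the equicontinuity statement \cite[Corollary 1]{GO}, now with a H\"older modulus.

\begin{corollary}\label{cor1}
Let $a$ and $p$ be as above. There is $\gamma=\gamma(d,\lambda)>0$ with the following property. For every $\kappa>0$ one can find an open set $U\subset B_1(0)$ with $\pcap(U)<\kappa$ and a constant $C$ such that every $a$-harmonic function $u$ in $B_4(0)$ with $\int_{B_4(0)}|\nabla u|^2\leq1$ satisfies
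\[
|u(y)-u(\tilde y)|\leq C|y-\tilde y|^{\gamma}\qquad\text{for }y,\tilde y\in B_1(0)\setminus U,\quad|y-\tilde y|\leq\tfrac14 .
\]
Here $u(y):=\lim_{r\downarrow0}\fint_{B_r(y)}u$, and this limit exists at every $y\in B_1(0)\setminus U$.
\end{corollary}

\section{Proofs}

We treat one column $G\xi$ of $G$ at a time, with $\xi$ a unit vector of $\R^m$, and drop $\xi$ from the notation. Thus the right-hand side of \eqref{averaged} below stands for $\fint_{B_r(y)}\zeta\cdot\xi$. We first collect three basic facts.

\begin{itemize}
\item \emph{Poincar\'e's inequality.} If $u\in H^1(B_r(y))$ and $B'\subset B_r(y)$ is a ball of radius at least $\frac r2$, then
\begin{equation}\label{Poincare}
\Bigl|\fint_{B_r(y)}u-\fint_{B'}u\Bigr|\lesssim r\fint_{B_r(y)}|\nabla u|.
\end{equation}

\item \emph{The inequalities of Caccioppoli and Meyers.} Let $K_n:=(-n,n)^d$ for $n=1,2,\dots$ There is an exponent $\bar p=\bar p(d,\lambda)\in(2,d)$ such that
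\begin{align}
\|\nabla u\|_{L^2(K_n)}&\lesssim\|u\|_{L^2(K_{n+1})}&&\text{if $u$ is $a$-harmonic in $K_{n+1}$},\label{Caccioppoli}\\
\|\nabla u\|_{L^{\bar p}(K_1)}&\lesssim\|\nabla u\|_{L^2(K_2)}&&\text{if $u$ is $a$-harmonic in $K_2$}.\label{Meyers}
\end{align}
See \cite{Meyers} and \cite[Chapter V, Theorem 2.1]{Giaquinta}. The usual proofs need only \eqref{a.assumptions}. Indeed, testing with $\eta^2u$ for a cut-off function $\eta$ gives
\[
\int\nabla(\eta u)\cdot a\nabla(\eta u)=\int(u\otimes\nabla\eta)\cdot a(u\otimes\nabla\eta),
\]
and hence Caccioppoli's inequality on every cube. The Sobolev--Poincar\'e inequality and Gehring's lemma turn it into \eqref{Meyers}.

\smallskip

\item \emph{The averaged equation.} For every $y\in\Rd$ and $r>0$, the average $G_r:=\fint_{B_r(y)}G(\cdot,z)\dd z$ satisfies
\begin{equation}\label{averaged}
G_r\in Y,\qquad\int\nabla\zeta\cdot a\nabla G_r=\fint_{B_r(y)}\zeta\quad\text{for all }\zeta\in Y.
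\end{equation}
To see this, put $w(x):=\min\{|x|^{2\beta},1\}$. By the Cauchy--Schwarz inequality,
\[
|\nabla G_r(x)|^2\leq\fint_{B_r(y)}\frac{\mathrm{d}z}{w(x-z)}\ \fint_{B_r(y)}w(x-z)|\nabla_xG(x,z)|^2\dd z .
\]
The first factor is bounded in $x$ because $2\beta<d$, so $\nabla G_r\in L^2(\Rd)$ by \eqref{G.finite}. Minkowski's inequality, \eqref{Sobolev} and \eqref{G.finite} give $G_r\in L^{2^*}(\{|x-y|>r+1\})$. Hence $G_r\in Y$. The identity follows by averaging \eqref{equation.Green} when $\zeta\in C_0^\infty(\Rd)$, and by density in general.
\end{itemize}

\medskip

From here on, $G$ enters only through \eqref{averaged}. Since the Lax--Milgram theorem solves \eqref{averaged} directly, the argument also constructs $G^*(\cdot,y)$ without assuming the existence result of \cite{CGO}.

\bigskip

\noindent{\it Proof of Theorem \ref{t.main}.} There are four steps. Step 1 constructs a common majorant for the gradients of $a$-harmonic functions on one cube. Step 2 sums these majorants over the dyadic cubes, defines $\Sigma$ and proves (a). Step 3 contains the Cauchy estimate for $G_r$, and Step 4 deduces (b) and (c). We fix the exponents
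\begin{equation}\label{exponents}
p:=\frac{2+\bar p}{2},\qquad\eps:=\frac14\Bigl(1-\frac p{\bar p}\Bigr)\in\Bigl(0,\frac14\Bigr),\qquad\alpha:=\frac d2-\eps,\qquad q:=\frac{2d}{2d-\eps}.
\end{equation}
Any other $p\in(2,\bar p)$ would do as well, with constants depending on $p$.

\bigskip

{\bf Step 1. A common majorant.} Let $N:=d+3$. We claim that for each cube $Q$ there is a function $g_Q\geq0$, vanishing outside $Q$, such that $\fint_Qg_Q^{\bar p}\lesssim1$ and
\begin{equation}\label{majorant}
|\nabla u|\lesssim\Bigl(\fint_{NQ}|\nabla u|^2\Bigr)^{\frac12}g_Q\quad\text{a.e.\ in $Q$, for every $u$ that is $a$-harmonic in $NQ$.}
\end{equation}

Translations and dilations preserve \eqref{a.assumptions}, so we may take $Q=K_1$. Let $H_0$ be the Hilbert space of $a$-harmonic functions in $K_N$ with mean zero, with norm $\|u\|_{H_0}:=\|\nabla u\|_{L^2(K_N)}$. For $j\geq1$, let $H_j\subset H_0$ consist of the functions with mean zero on each of the dyadic cubes of side $2^{-j}$ that tile $K_N$. The closed subspaces $H_j$ decrease with $j$ and have codimension $\lesssim2^{jd}$. Their intersection is $\{0\}$, since dyadic step functions are dense in $L^2(K_N)$.

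Let $j\geq1$ and $u\in H_j$. By \eqref{Caccioppoli} and Poincar\'e's inequality on each small cube,
\[
\|\nabla u\|_{L^2(K_n)}\lesssim\|u\|_{L^2(K_{n+1})}\lesssim2^{-j}\|\nabla u\|_{L^2(K_{n+1})}\qquad\text{for }n=2,\dots,N-1.
\]
Chaining \eqref{Meyers} with these $d+1$ inequalities, we get
\begin{equation}\label{small}
\|\nabla u\|_{L^{\bar p}(K_1)}\lesssim2^{-j(d+1)}\|u\|_{H_0}\qquad\text{for }u\in H_j.
\end{equation}
This also holds for $j=0$, by \eqref{Meyers} alone.

For $j\geq0$, choose an orthonormal basis $E_j$ of the orthogonal complement of $H_{j+1}$ in $H_j$. Then $\#E_j\lesssim2^{jd}$, and $E:=\bigcup_jE_j$ is an orthonormal basis of $H_0$. Define
\[
g_Q:=\sum_{e\in E}|\nabla e|\qquad\text{in }K_1.
\]
By \eqref{small}, $\|g_Q\|_{L^{\bar p}(K_1)}\lesssim\sum_{j\geq0}2^{jd}\,2^{-j(d+1)}\lesssim1$. Each $u\in H_0$ has an expansion $u=\sum_ec_ee$ with $|c_e|\leq\|u\|_{H_0}$. The gradients of the partial sums are bounded by $\|u\|_{H_0}\,g_Q$ in $K_1$ and converge to $\nabla u$ in $L^2$. Hence $|\nabla u|\leq\|u\|_{H_0}\,g_Q$ a.e.\ in $K_1$. As \eqref{majorant} is unaffected by adding a constant to $u$, the claim follows.

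\bigskip

{\bf Step 2. The exceptional set.} Let $\mathcal D_k$ be the family of dyadic cubes of side $2^{-k}$ in $\Rd$. We set
\[
g:=\sum_{k\geq0}2^{-k\eps}\sum_{Q\in\mathcal D_k}g_Q,\qquad
M(y):=\sup_{0<r\leq1}\Bigl(r^{p-d}\int_{B_r(y)}g^{\bar p}\Bigr)^{\frac1{\bar p}},\qquad
\Sigma:=\{M=+\infty\}.
\]
Let $z\in\Rd$. The cubes of $\mathcal D_k$ are disjoint, so by Step 1 each inner sum has norm $\lesssim1$ in $L^{\bar p}(B_2(z))$. Therefore $\|g\|_{L^{\bar p}(B_2(z))}\lesssim1$. As a supremum of continuous functions, $M$ is lower semicontinuous, and $\Sigma$ is a Borel set.

Let $t>0$. Every $y\in B_1(z)$ with $M(y)>t$ is the center of a ball $B_r(y)\subset B_2(z)$ with $r^{d-p}<t^{-\bar p}\int_{B_r(y)}g^{\bar p}$. Vitali's lemma selects a countable disjoint family $B_{r_i}(y_i)$ of these balls such that the balls $B_{5r_i}(y_i)$ cover all such points $y$. Thus
\begin{equation}\label{capacity}
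\pcap\bigl(\{M>t\}\cap B_1(z)\bigr)\lesssim\sum_ir_i^{d-p}\leq t^{-\bar p}\int_{B_2(z)}g^{\bar p}\lesssim t^{-\bar p}.
\end{equation}
Letting $t\uparrow+\infty$ and covering $\Rd$ by countably many unit balls, we obtain (a).

\smallskip

The function $M$ controls $a$-harmonic functions as follows: if $0<2r\leq R\leq1$ and $u$ is $a$-harmonic in $B_R(y)$, then
\begin{equation}\label{decay}
r\fint_{B_r(y)}|\nabla u|\lesssim M(y)\,r^{4\eps}R^{-\frac d2-\eps}\,\|\nabla u\|_{L^2(B_R(y))}.
\end{equation}
Indeed, let $k$ be the smallest integer with $N\sqrt d\,2^{-k}\leq\frac R2$, so that $k\geq0$ and $2^k\lesssim R^{-1}$. Every $Q\in\mathcal D_k$ that meets $B_r(y)$ satisfies $NQ\subset B_R(y)$ and $g_Q\leq2^{k\eps}g$. Hence \eqref{majorant} gives
\[
|\nabla u|\lesssim R^{-\frac d2-\eps}\,\|\nabla u\|_{L^2(B_R(y))}\;g\qquad\text{a.e.\ in }B_r(y).
\]
By H\"older's inequality, $r\fint_{B_r(y)}g\lesssim r^{1-p/\bar p}M(y)=r^{4\eps}M(y)$. This proves \eqref{decay}.

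\bigskip

{\bf Step 3. The Cauchy estimate.} Fix $y\notin\Sigma$, and write
\[
L:=1+M(y),\qquad\|v\|_y^2:=\int\min\{|x-y|^{2\alpha},1\}\,|\nabla v(x)|^2\dd x.
\]
We claim that
\begin{equation}\label{Cauchy}
\|G_r-G_s\|_y\lesssim L\,r^\eps\qquad\text{for }0<s\leq r\leq1.
\end{equation}
It suffices to treat $\frac r2\leq s\leq r$. The general case then follows by telescoping along the radii $2^{-i}r$ and summing a geometric series.

Let $v:=G_r-G_s$, let $0<R\leq1$, and put $A(R):=\|\nabla v\|_{L^2(\{|x-y|>R\})}$, which is finite. Let $u\in Y$ be the Lax--Milgram solution of
\[
\int\nabla\zeta\cdot a\nabla u=\int_{|x-y|>R}\nabla\zeta\cdot\nabla v\qquad\text{for all }\zeta\in Y.
\]
Then $\|\nabla u\|_{L^2(\Rd)}\lesssim A(R)$, and $u$ is $a$-harmonic in $B_R(y)$. We take $\zeta=v$ here and $\zeta=u$ in \eqref{averaged}. The symmetry of $a$ and \eqref{Poincare} give
\[
A(R)^2=\int\nabla u\cdot a\nabla v=\fint_{B_r(y)}u-\fint_{B_s(y)}u\lesssim r\fint_{B_r(y)}|\nabla u|.
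\]
We bound the right-hand side by \eqref{decay} if $R\geq2r$, and by the Cauchy--Schwarz inequality if $R<2r$. This yields
\[
A(R)\lesssim
\begin{cases}
M(y)\,r^{4\eps}R^{-\frac d2-\eps}&\text{if }R\geq2r,\\
r^{1-\frac d2}&\text{if }R<2r.
\end{cases}
\]
In the first case $r^{4\eps}\leq r^\eps R^{3\eps}$. In the second case $r^{1-\frac d2}\leq r^\eps\,r^{2\eps-\frac d2}\lesssim r^\eps R^{2\eps-\frac d2}$, because $3\eps<1$ and $2\eps<\frac d2$. So in both cases
\[
A(R)\lesssim L\,r^\eps R^{2\eps-\frac d2}.
\]
Since $2\alpha=d-2\eps$, Fubini's theorem now gives
\[
\|v\|_y^2=2\alpha\int_0^1R^{2\alpha-1}A(R)^2\dd R\lesssim L^2r^{2\eps}\int_0^1R^{2\eps-1}\dd R\lesssim L^2r^{2\eps},
\]
which is \eqref{Cauchy}.

\bigskip

{\bf Step 4. Passage to the limit.} For every $R>0$ there is a constant $C_R$ such that
\begin{equation}\label{embedding}
\|v\|_{Y^{1,2}(\{|x-y|>R\})}+\|v\|_{W^{1,q}(B_R(y))}\leq C_R\|v\|_y\qquad\text{for all }v\in Y.
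\end{equation}
For the first term this follows from \eqref{Sobolev}. For the second, H\"older's inequality gives
\[
\|\nabla v\|_{L^q(B_R(y))}\leq\|v\|_y\,\Bigl(\int_{B_R(0)}\min\{|x|,1\}^{-\frac{2\alpha q}{2-q}}\dd x\Bigr)^{\frac{2-q}{2q}},
\]
and the integral is finite because $q<\frac{2d}{d+2\alpha}$ by \eqref{exponents}. Poincar\'e's inequality then bounds $\|v\|_{L^q(B_R(y))}$ in terms of $\|\nabla v\|_{L^q(B_R(y))}$ and the mean of $v$ over $B_R(y)\setminus B_{R/2}(y)$. That mean is controlled by \eqref{Sobolev} with radius $\frac R2$.

By \eqref{Cauchy} and \eqref{embedding}, the family $G_r$ is Cauchy as $r\downarrow0$ in both spaces appearing in (b). It therefore converges there, at the rate $r^\eps$. The limit $G^*(\cdot,y)$ does not depend on $R$, since it is also the limit in $L^1_{loc}(\Rd)$. This proves (b).

In particular $\nabla G_r\to\nabla_xG^*(\cdot,y)$ in $L^1_{loc}(\Rd)$. Letting $r\downarrow0$ in \eqref{averaged} for $\zeta\in C_0^\infty(\Rd)$, we find
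\[
\int\nabla\zeta\cdot a\nabla_xG^*(\cdot,y)=\zeta(y),
\]
which is \eqref{equation.Green}. Finally, Fatou's lemma and \eqref{Cauchy} give
\[
\|G^*(\cdot,y)\|_y\leq\|\nabla G_1\|_{L^2(\Rd)}+\sup_{0<s\leq1}\|G_1-G_s\|_y<+\infty.
\]
This proves (c).\qed

\bigskip

\noindent{\it Proof of Corollary \ref{cor1}.} Let $\gamma:=4\eps$. The set $U:=\{M>t\}\cap B_1(0)$ is open, and by \eqref{capacity} we can fix $t$ so large that $\pcap(U)<\kappa$. Let $y\in B_1(0)\setminus U$ and $0<r\leq\frac12$. By \eqref{Poincare} and by \eqref{decay} with $R=1$,
\begin{equation}\label{oscillation}
\Bigl|\fint_{B_r(y)}u-\fint_{B'}u\Bigr|\lesssim t\,r^\gamma
\end{equation}
for every ball $B'\subset B_r(y)$ of radius at least $\frac r2$. Telescoping along concentric balls shows that the limit $u(y)$ exists and that $|u(y)-\fint_{B_r(y)}u|\lesssim t\,r^\gamma$.

Given distinct points $y,\tilde y$ as in the statement, take $r:=2|y-\tilde y|$. We apply the last bound at $y$ with radius $r$ and at $\tilde y$ with radius $\frac r2$, and we use \eqref{oscillation} with $B'=B_{r/2}(\tilde y)$. The triangle inequality gives $|u(y)-u(\tilde y)|\lesssim t\,|y-\tilde y|^\gamma$.\qed

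\end{document}
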